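\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{cite}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\inter}{int}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof of uniqueness for the chemical flood conservation law
system by comparison of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matveenko and Rastegaev proved that the chemical flood system in the
quarter-plane has at most one piecewise smooth solution whose shocks admit
viscous profiles. We give a short, self-contained proof. Two solutions are
compared through their potentials at a point of first contact, where the question
reduces to the comparison of two scalar ordinary differential equations. The zero
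flow states are controlled by one quadratic barrier. No entropy inequalities are
needed. The proof also does without four of the original hypotheses: the bound on
the derivative of the concentration, the S-shape of the flow function, its
monotonicity in the concentration, and the concavity of the adsorption.
\end{abstract}

\section{Introduction}
This paper concerns uniqueness for the system
\begin{equation}\label{eq:system}
\begin{cases}
s_t+f(s,c)_x=0,\\
(cs+a(c))_t+(cf(s,c))_x=0
\end{cases}
\end{equation}
in the quarter-plane $Q=(0,\infty)^2$. It models the displacement of oil by water
carrying a dissolved chemical. The unknowns are the water saturation $s$ and the
concentration $c$, while the fractional flow $f$ and the adsorption $a$ are given.
Data are prescribed on both axes:
\begin{equation}\label{eq:data}
(s,c)(x,0)=(s_0^x,c_0^x)(x),\qquad (s,c)(0,t)=(s_0^t,c_0^t)(t).
\end{equation}

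Johansen and Winther \cite{JnW} solved the Riemann problem for \eqref{eq:system},
and Shen \cite{Shen} examined the uniqueness of its viscous limits. For
non-constant data, Matveenko and Rastegaev \cite[Sect.~6]{MR} proved uniqueness
among piecewise $\mathcal C^1$ solutions whose shocks are limits of travelling
waves. They work in the Lagrange coordinates of \cite{Wa87,PiBeSh06}, where the
equation for $c$ decouples, and their proof has three substantial parts. The set
$\{s=0\}$, on which the coordinates degenerate, is described by following
characteristics near shocks and their end points. The admissible shocks are
classified and converted into entropy inequalities. Finally, Kru\v{z}kov's method
\cite{Kruzhkov} is applied to each equation. Petrova and Rastegaev \cite{PR}
extended the theorem to flow functions that need be neither S-shaped nor monotone
in $c$, but are convex for small $s$. They replace the classification of shocks by
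a comparison of two travelling waves and keep the rest of the scheme. We know of no
other proof.

We also use the Lagrange coordinates and treat $c$ before $s$, but we compare
potentials instead of densities. Let $T(x,y)$ be the time at which the water
particle with label $y$ passes the position $x$, and let $\Psi(x,y)$ be the
potential of the second equation at that place and time. If two solutions have
different $\Psi$ or different $T$, we consider the first point at which the
difference, slightly tilted, reaches a given level. For a generic level this is not
a point where shocks begin, end or cross. The one-sided derivatives there force the
two viscous profiles to cross in a direction that their equations forbid. The same
first contact argument, applied to a parabola, shows that $s$ does not vanish at
smooth points behind the water front.

Several ingredients are borrowed. The comparison of saturation profiles in Step~2
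of the proof of Theorem~\ref{thm:main} is essentially that of \cite[Sect.~3.3]{PR};
see \cite[Sect.~5]{AKR} for a similar use of viscous profiles for discontinuous
fluxes. Arguing at contact points is the basic device of the theory of viscosity
solutions \cite{CL}, and Bressan, Guerra and Shen \cite{BGS} compared potentials of
viscous approximations to prove uniqueness of the limit for triangular systems.
Choosing a level that avoids a countable set is the trick behind Zygmund's
monotonicity criterion \cite{Saks}. Quadratic barriers are familiar from waiting
times for the porous medium equation \cite{Vazquez}. No result of the works cited
is assumed below.

The hypotheses are collected in Sect.~\ref{sec:restrictions}.
Sect.~\ref{sec:admissible} introduces the class of solutions and the travelling
waves. In Sect.~\ref{sec:Lagrange} we treat the zero flow states and construct $T$
and $\Psi$. Sect.~\ref{sec:contact} derives the conditions that hold at a contact
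point, and Sect.~\ref{sec:uniqueness} states and proves the theorem.
Sect.~\ref{sec:discussions} comments on the role of the hypotheses.

\section{Restrictions on the data and the coefficients}
\label{sec:restrictions}
We keep the labels of \cite{MR}. For some $x^0\in[0,+\infty]$ and $\delta^0>0$ the
data satisfy
\begin{itemize}
\item[(S1)] $s_0^x=0$ on $[x^0,\infty)$;
\item[(S2)] $s_0^x\geq\delta^0$ on $[0,x^0)$;
\item[(S3)] $s_0^t\geq\delta^0$ on $[0,\infty)$.
\end{itemize}
The flow and adsorption functions satisfy
\begin{itemize}
\item[(F1)] $f\in\mathcal C^2([0,1]^2)$, $f(0,\cdot)=0$, $f(1,\cdot)=1$;
\item[(F2)] $f_s>0$ for $0<s<1$, and $f_s=0$ for $s\in\{0,1\}$;
\item[(A1)] $a\in\mathcal C^2([0,1])$, $a(0)=0$;
\item[(A2)] $a'>0$ on $(0,1)$.
\end{itemize}
In \cite{MR} it is further required that $f$ be S-shaped in $s$ (F3) and monotone
in $c$ (F4), and that $a$ be strictly concave (A3). We do not assume this. Since
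$f$, $f_s$ and $f_c$ vanish at $s=0$, we can fix $M>0$ such that
\begin{equation}\label{eq:M}
0\leq f(s,c)\leq Ms^2,\qquad |f_s(s,c)|+|f_c(s,c)|\leq Ms.
\end{equation}

\section{Admissible solutions}
\label{sec:admissible}

\subsection{The class of solutions}
\begin{definition}\label{def:solution}
A function $u=(s,c)\colon Q\to[0,1]^2$ is a \emph{solution} of \eqref{eq:system},
\eqref{eq:data} if it attains the data in $L^1_{loc}$ and has the following
properties.
\begin{itemize}
\item[(W1)] It is locally Lipschitz outside the closures of a locally finite family
of $\mathcal C^1$ curves $x=\gamma(t)$, the \emph{shocks}, across which it jumps.
\item[(W3)] Outside the shocks, \eqref{eq:system} holds almost everywhere.
\item[(W4)] For each jump, with states $u^\pm=u(\gamma(t)\pm0,t)$ and velocity
$v=\gamma'(t)$, the system
\begin{equation}\label{eq:viscous}
\begin{cases}
s_t+f(s,c)_x=\varepsilon s_{xx},\\
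(cs+a(c))_t+(cf(s,c))_x=\varepsilon(cs_x)_x+\varepsilon c_{xx}
\end{cases}
\end{equation}
has a travelling wave $(\bs,\bc)(\xi)\in[0,1]^2$, $\xi=(x-vt)/\varepsilon$, with
$(\bs,\bc)(\pm\infty)=u^\pm$.
\end{itemize}
\end{definition}

This class contains that of \cite{MR}, where $u$ must be $\mathcal C^1$ outside the
shocks and $c_x$ must stay locally bounded up to the shocks (W2).

The end points of shocks and the points where different shocks meet will be called
\emph{nodes}. The other points of the shocks are \emph{shock points}, and the
remaining points of $Q$ are \emph{regular}. Piecewise regularity has its usual
meaning, as in \cite{MR}: the nodes form an at most countable set, closed in $Q$,
and near a shock point $u$ extends continuously to the curve from each side, with
$u^-\neq u^+$. Nothing is required of $u$ at the nodes.

\subsection{Travelling waves}
Inserting the wave into \eqref{eq:viscous} and integrating once gives
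\begin{equation}\label{eq:wave}
\bs'=f(\bs,\bc)-v\bs-q,\qquad \bc'=q\bc-va(\bc)-r
\end{equation}
with constants $q$ and $r$. The right-hand sides have limits at $\pm\infty$, and
these vanish because the wave is bounded. This yields the Rankine--Hugoniot
conditions in the form
\begin{equation}\label{eq:RH}
q=f(u^\pm)-vs^\pm,\qquad r=qc^\pm-va(c^\pm).
\end{equation}
The equation for $\bc$ is scalar and autonomous, so $\bc$ is constant or strictly
monotone.

\begin{lemma}\label{lem:shock}
At every shock point:
\begin{itemize}
\item[\rm(a)] if $s^-\leq\sigma\leq s^+$, then $q+v\sigma\leq M\sigma^2$;
\item[\rm(b)] $v>0$ and $s^->0$, and if $s^+=0$, then $\bc$ is constant.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $\sigma=s^\pm$ use \eqref{eq:RH} and \eqref{eq:M}. Otherwise $\bs'\geq0$ at
the first $\xi$ with $\bs(\xi)=\sigma$, so
$q+v\sigma\leq f(\sigma,\bc(\xi))\leq M\sigma^2$.

(b) Let $c^-\neq c^+$. Then $q=vh$ with $h=(a(c^+)-a(c^-))/(c^+-c^-)>0$. If $v=0$,
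then $q=r=0$ and $\bc$ is constant, which is false. Hence $f(u^\pm)=v(s^\pm+h)$
gives $v>0$ and $s^\pm>0$.

Let $c^-=c^+$. Then $\bc$ is constant and $v=(f(u^+)-f(u^-))/(s^+-s^-)>0$. If
$s^-=0$, then $q=0$, and (a) fails for small $\sigma>0$.
\end{proof}

In particular, on a line parallel to either axis all but countably many points
of $Q$ are regular.

\section{Potentials and Lagrange coordinates}
\label{sec:Lagrange}
By (W3) and \eqref{eq:RH}, system \eqref{eq:system} holds in distributions away
from the nodes. It then holds in all of $Q$: the solution is bounded, and the nodes
in the support of a test function can be cut off by finitely many discs of
arbitrarily small total radius. Hence there are Lipschitz functions $\varphi,\psi$
on $\overline Q$, zero at the origin, with
\begin{equation}\label{eq:potentials}
d\varphi=f(u)\,dt-s\,dx,\qquad d\psi=c\,d\varphi-a(c)\,dx.
\end{equation}
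Their values on the axes are determined by the data. They are $\mathcal C^1$ near
regular points, and near a shock point they are $\mathcal C^1$ up to the curve from
each side. The function $\varphi$ is nondecreasing in $t$, and along a shock
$\frac{d}{dt}\varphi(\gamma(t),t)=q$.

\subsection{Points of first contact}
The following lemma will be applied three times.

\begin{lemma}\label{lem:contact}
Let $\rho\geq0$ be a continuous function with compact sublevel sets on a set
$K\subset\mathbb R^2$, and let $E$ be at most countable. Suppose that
$W\colon K\to\mathbb R$ is positive somewhere and that
\begin{itemize}
\item[\rm(i)] $W(P_n)\to W(P)$ whenever $P_n\to P$ and $\rho(P_n)\geq\rho(P)$;
\item[\rm(ii)] if $W(P)>0$, there are $P_n\to P$ with $\rho(P_n)<\rho(P)$ and
$W(P_n)\to W(P)$.
\end{itemize}
Then there are $\kappa>0$ and $P\in K\setminus E$ such that $W(P)>0$ and
\begin{equation}\label{eq:contact}
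W(P')-W(P)\leq\kappa\bigl(\rho(P')-\rho(P)\bigr)
\quad\text{for all $P'\in K$ with }\rho(P')\leq\rho(P).
\end{equation}
\end{lemma}
\begin{proof}
Take $\kappa>0$ so small that $V=W-\kappa\rho$ is positive somewhere, and choose
$\tau\in(0,\sup V)$ that is not a value of $V$ on $E$. By compactness and (i),
$\rho$ attains its minimum over $\{V\geq\tau\}$ at some $P$. If
$\rho(P')\leq\rho(P)$ and $V(P')>\tau$, then (ii) at $P'$ contradicts this
minimality. So $V\leq\tau$ on $\{\rho\leq\rho(P)\}$. In particular $V(P)=\tau$,
which gives $P\notin E$, $W(P)>0$ and \eqref{eq:contact}.
\end{proof}

\subsection{Zero flow states}
\begin{lemma}\label{lem:zero}
If $s=0$ at a regular point $(x_*,t_1)$, then $x_*>x^0$ and
$\varphi(x_*,t_1)=\varphi(x_*,0)$.
\end{lemma}
\begin{proof}
Put $\varphi_*=\varphi(x_*,t_1)$. The derivative $\varphi_x=-s$ is Lipschitz near
the given point and vanishes at it. So for some $C>0$ and all $x$ close to $x_*$,
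\begin{equation}\label{eq:parabola}
\varphi(x,t)\leq\varphi(x,t_1)\leq\varphi_*+C(x-x_*)^2,\qquad 0\leq t\leq t_1.
\end{equation}
Let $t_*$ be the least $t$ with $\varphi(x_*,t)=\varphi_*$. It suffices to show
that $t_*=0$. Indeed, \eqref{eq:parabola} then gives
$\int_x^{x_*}s_0^x\leq C(x_*-x)^2$, which by (S2) is impossible for $x_*\leq x^0$.

Suppose that $t_*>0$, and consider the barrier
\[
B(x,t)=k(t)(x-x_*)^2,\qquad k(t)=\Bigl(\frac1{2C}+4M(t_*-t)\Bigr)^{-1},
\]
which satisfies $B_t=MB_x^2$. Take $b>0$ so small that the rectangle
$K=[x_*-b,x_*+b]\times[t_*-b,t_*]$ lies in $Q$, and that \eqref{eq:parabola} and
$k>C$ hold on it. Then $\varphi-\varphi_*-B$ vanishes at $(x_*,t_*)$ and is
negative elsewhere in $K$. Adding a small positive constant, we obtain a continuous
function $W$ that is positive at $(x_*,t_*)$ and negative on the bottom and the
lateral sides of $K$.

Apply Lemma~\ref{lem:contact} with $\rho=t$ and with $E$ the set of nodes. It gives
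a regular or shock point $P$ off those three sides. Put $\sigma=-B_x(P)$. By
\eqref{eq:contact}, $W$ has a maximum in $x$ at $P$, and its derivative at $P$
along any curve $x=\gamma(t)$, if it exists, is at least $\kappa$.

If $P$ is regular, then $s=\sigma$ there and $\kappa\leq f(\sigma,c)-M\sigma^2$,
contrary to \eqref{eq:M}. If $P$ is a shock point, the one-sided derivatives in $x$
give $s^-\leq\sigma\leq s^+$, and the derivative along the shock gives
$\kappa\leq q+v\sigma-M\sigma^2$, contrary to Lemma~\ref{lem:shock}(a).
\end{proof}

\subsection{The change of coordinates}
The Lagrange coordinates are $x$ and $y=\varphi(x,t)$. Put
$\varphi_0(x)=\varphi(x,0)=-\int_0^xs_0^x$ and
\[
D=\{(x,y):x\geq0,\ y\geq\varphi_0(x)\},\qquad
\Sigma=\{(x,\varphi_0(x)):x>x^0\}.
\]
These sets depend only on the data. If $x^0<\infty$, then $\Sigma$ is a horizontal
ray at the height $\min\varphi_0$; it represents the water front. On $D$ the role
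of time will be played by
\[
\rho(x,y)=2x+y.
\]
Since $y\geq-x$ on $D$, this function is nonnegative and has compact sublevel sets.

By (S3), $\varphi(x,t)\geq\varphi(0,t)-x\geq t\min_cf(\delta^0,c)-x$. Therefore,
for $P=(x,y)\in D$, we may define
\[
T(P)=\max\{t\geq0:\varphi(x,t)=y\},\qquad \pi(P)=(x,T(P)),\qquad
\Psi(P)=\psi(\pi(P)),
\]
and $T$ is locally bounded. Note that
\begin{equation}\label{eq:inverse}
\varphi(x,t)\leq y\iff t\leq T(x,y).
\end{equation}
If $P\in\inter D$, then $\pi(P)\in Q$. If moreover $\pi(P)$ is regular, then $s>0$
there by Lemma~\ref{lem:zero}. By the implicit function theorem and
\eqref{eq:potentials}, $T$ and $\Psi$ are then $\mathcal C^1$ near $P$, and
\begin{equation}\label{eq:differentials}
dT=\frac{dy+s\,dx}{f(s,c)},\qquad d\Psi=c\,dy-a(c)\,dx,
\qquad\text{where }(s,c)=u\circ\pi.
\end{equation}

\begin{lemma}\label{lem:T}
The functions $T$ and $\Psi$ have the following properties.
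\begin{itemize}
\item[\rm(a)] $\Psi$ is continuous and $T$ is upper semicontinuous on $D$. Moreover,
$T(P_n)\to T(P)$ if $P_n\to P\notin\Sigma$, or if $P_n\to P\in\Sigma$ and
$\rho(P_n)\geq\rho(P)$.
\item[\rm(b)] The data determine $\Psi$ on $\partial D$ and $T$ on
$\partial D\setminus\Sigma$.
\item[\rm(c)] If $P\in\Sigma$, then $\pi(P)$ is a node or a shock point with
$s^+=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $P=(x,y)$. Suppose that the solutions $t$ of $\varphi(x,t)=y$ fill an
interval of positive length. Then $x>0$ by (S3), and $s=0$ at the regular points of
this vertical segment. Hence $\psi$ is constant on the segment, and $P\in\Sigma$ by
Lemma~\ref{lem:zero}. So $\Psi(P)=\psi(x,t)$ for \emph{every} solution $t$, and the
solution is unique if $P\notin\Sigma$. This proves (b).

If $P_n\to P$, every limit point of $T(P_n)$ solves $\varphi(x,t)=y$. This gives
all of (a) except its last case. In that case $P_n=(x_n,y_n)$ satisfies
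$y_n-y\geq0$ and $y_n-y\geq2(x-x_n)$. Since $-1\leq\varphi_x\leq0$,
\[
\varphi(x_n,T(P))\leq y+\max\{x-x_n,0\}\leq y_n.
\]
Thus $T(P_n)\geq T(P)$, and upper semicontinuity completes the proof of (a).

For (c), note that $\varphi_t+M\varphi_x=f-Ms\leq0$. So
$\varphi(x,t)\leq\varphi_0(x-Mt)=y$ for $Mt\leq x-x^0$, and $T(P)>0$. We have $s=0$
at the regular points directly below $\pi(P)$. If $\pi(P)$ is a shock point, this
means $s^+=0$, because $v>0$. If $\pi(P)$ were regular, \eqref{eq:M} would give
$s_t=-f_ss_x-f_cc_x\leq Cs$ almost everywhere near it, for some constant $C$. Then
$se^{-Ct}$ would be nonincreasing in $t$ there, so $s$ would also vanish just above
$\pi(P)$. This contradicts the maximality of $T(P)$.
\end{proof}

\section{Contact conditions in Lagrange coordinates}
\label{sec:contact}

\subsection{Images of shocks}
Near a shock point the shock is a graph $t=\theta(x)$ with $\theta'=1/v$. Its image
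in $D$ is the $\mathcal C^1$ graph $y=g(x):=\varphi(x,\theta(x))$, whose slope is
\[
h=q/v=f(u^-)/v-s^->-1.
\]
Let $P\in\inter D\cup\Sigma$ be such that $\pi(P)$ is not a node. If $\pi(P)$ is a
shock point, we attach to $P$ its states $u^\pm$ and the slope $h$. If $\pi(P)$ is
regular, we put $u^\pm=u(\pi(P))$ and let $h>-1$ be arbitrary. In both cases
$s^->0$. We call a vector $e=(e_x,e_y)$ an \emph{upper} direction if $e_y>he_x$,
and a \emph{lower} direction if $e_y<he_x$ and $P\in\inter D$.

\begin{lemma}\label{lem:local}
In this situation the following holds.
\begin{itemize}
\item[\rm(a)] Let $P'=P+\ell e$, where $e$ is an upper or a lower direction. For
small $\ell>0$ we have $P'\in\inter D$, and $\pi(P')$ is regular. As
$\ell\downarrow0$, we have $T(P')\to T(P)$, and $u(\pi(P'))$ tends to $u^-$ for
upper $e$ and to $u^+$ for lower $e$.
\item[\rm(b)] There are numbers $\lambda,\mu$ and a profile $(\bs,\bc)$ with limits
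$u^\pm$ at $\pm\infty$ such that
\begin{align}
\bs'&=\lambda f(\bs,\bc)-\bs-h, & \bc'&=h\bc-a(\bc)-\mu,\label{eq:profile}\\
\lambda f(u^\pm)&=s^\pm+h, & \mu&=hc^\pm-a(c^\pm).\label{eq:rest}
\end{align}
If $s^+=0$, then $\bc$ is constant.
\end{itemize}
\end{lemma}
\begin{proof}
If $\pi(P)$ is regular, then $P\in\inter D$ by Lemma~\ref{lem:T}(c), and (a)
follows from the continuity of $T$ at $P$. For (b), define $\lambda,\mu$ by
\eqref{eq:rest} and take the constant profile.

Let $\pi(P)$ be a shock point, and write $P'=(x',y')$. For upper $e$ and small
$\ell$ we have $y'>g(x')\geq\varphi_0(x')$, so $P'\in\inter D$ and
$T(P')>\theta(x')$. By upper semicontinuity, $\pi(P')\to\pi(P)$ from the side
$t>\theta(x)$. This is the side of $u^-$, since $v>0$. For lower $e$ we have
$y'<g(x')$, so $T(P')<\theta(x')$, and $T$ is continuous at $P$. This proves (a).
For (b), take $v\xi$ as the independent variable in \eqref{eq:wave}, put
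$\lambda=1/v$ and $\mu=r/v$, and use \eqref{eq:RH} and Lemma~\ref{lem:shock}(b).
\end{proof}

\subsection{Contact of two solutions}
Let $u_1,u_2$ be solutions with the same data. The objects associated with $u_i$
carry the index $i$.

\begin{lemma}\label{lem:two}
Let $W=\Psi_1-\Psi_2$ or $W=T_1-T_2$, and suppose that $W$ is positive somewhere.
Then there is $P\in\inter D\cup\Sigma$, with $P\in\inter D$ in the first case, at
which Lemma~\ref{lem:local} applies to both solutions with the same $h$, and
\begin{equation}\label{eq:signs}
dW^-(-1,2)\leq0,\qquad dW^-(1,h)>0.
\end{equation}
Here $dW^-$ is the linear form obtained by inserting $u_1^-,u_2^-$ into
\eqref{eq:differentials}. If $P\in\inter D$, then in addition the derivative of
$W(P+\ell(1,-2))$ in $\ell$ cannot tend to a limit in $(0,+\infty]$ as
$\ell\downarrow0$.
\end{lemma}
\begin{proof}
The shock points of each solution are covered by countably many arcs, whose images
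are $\mathcal C^1$ graphs. A point where two such graphs meet with different slopes
is isolated among their common points. Let $E$ consist of all these crossing points
and of the points $(x,\varphi_i(x,t))$, where $(x,t)$ is a node of $u_i$, $i=1,2$.
Then $E$ is at most countable. At each point of $\inter D\cup\Sigma$ outside $E$,
Lemma~\ref{lem:local} applies to both solutions with a common $h$.

We apply Lemma~\ref{lem:contact} with $K=D$. Condition (i) follows from
Lemma~\ref{lem:T}(a). By Lemma~\ref{lem:T}(b), $W$ can be positive only in
$\inter D$ or, in the second case, on $\Sigma$. In $\inter D$ condition (ii) holds
by continuity. For $P\in\Sigma$ and large $n$, the points $P+(-1,2)/n$ are interior
and have the same $\rho$ as $P$. The values of $W$ at them tend to $W(P)$ by (i),
and moving each of them slightly downwards gives (ii).

We obtain $P\notin E$ satisfying $W(P)>0$ and \eqref{eq:contact}. By
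Lemma~\ref{lem:local}(a) and the mean value theorem,
\[
dW^-(e)\leq\kappa(2e_x+e_y)\quad\text{for every upper direction $e$ with }
2e_x+e_y\leq0.
\]
Taking $e=(-1,2)$, and then $e=(-1,-h')$ with $h'\uparrow h$, we get
\eqref{eq:signs}, since $\kappa(2+h)>0$. Finally, if $P\in\inter D$, then $(1,-2)$
is a lower direction along which $\rho$ is constant. So $W(P+\ell(1,-2))\leq W(P)$
for small $\ell>0$, which gives the last assertion.
\end{proof}

\section{The uniqueness theorem}
\label{sec:uniqueness}

\begin{theorem}\label{thm:main}
Assume {\rm(S1)--(S3), (F1), (F2), (A1), (A2)}. Then any two solutions of
\eqref{eq:system}, \eqref{eq:data} in the sense of Definition~\ref{def:solution}
coincide outside their shocks.
\end{theorem}

\begin{proof}
\underline{Step 1: $\Psi_1=\Psi_2$.} By symmetry, it suffices to rule out that
$W=\Psi_1-\Psi_2$ is positive somewhere. Suppose it is, and take $P$ from
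Lemma~\ref{lem:two}. We have $d\Psi(-1,2)=2c+a(c)$, which is strictly increasing in
$c$, and $d\Psi(1,h)=hc-a(c)$. So the three conclusions of the lemma read
\[
c_1^-\leq c_2^-,\qquad \mu_1>\mu_2,\qquad c_1^+\geq c_2^+.
\]
As $\mu_1\neq\mu_2$, the first and the last inequalities are strict by
\eqref{eq:rest}. Thus $\bc_1-\bc_2$ is negative near $-\infty$ and positive near
$+\infty$, and at its first zero its derivative is nonnegative. But by
\eqref{eq:profile} this derivative equals $\mu_2-\mu_1<0$, a contradiction.

\medskip
\underline{Step 2: $T_1=T_2$.} Suppose that $W=T_1-T_2$ is positive somewhere, and
again take $P$ from Lemma~\ref{lem:two}. Since $c=\Psi_y$, Step~1 and
Lemma~\ref{lem:local}(a) give $c_1^-=c_2^-$, and hence $\mu_1=\mu_2$. Also
$c_1^+=c_2^+$: for the same reason if $P\in\inter D$, and because $s_i^+=0$ forces
$c_i^+=c_i^-$ if $P\in\Sigma$. So $\bc_1$ and $\bc_2$ solve the same scalar
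autonomous equation and have the same limits. After translating one of the
profiles, we may assume that $\bc_1=\bc_2=:\bc$.

We have $dT(-1,2)=(2-s)/f(s,c)$, which is strictly decreasing in $s$, and
$dT(1,h)=(s+h)/f(s,c)$. So \eqref{eq:signs} reads $s_1^-\geq s_2^-$ and
$\lambda_1>\lambda_2$. By \eqref{eq:rest}, in fact $s_1^->s_2^-$.

Let $z\colon\mathbb R\to[0,1]$ be any solution of
\[
z'=\lambda_2f(z,\bc)-z-h,\qquad z(-\infty)=s_2^-.
\]
The difference $w=\bs_1-z$ is positive near $-\infty$, and with $L=|\lambda_2|M+1$,
\[
w'=(\lambda_1-\lambda_2)f(\bs_1,\bc)
+\lambda_2\bigl(f(\bs_1,\bc)-f(z,\bc)\bigr)-w\geq-L|w|.
\]
So $e^{L\xi}w$ does not decrease while it is positive, and therefore
\begin{equation}\label{eq:order}
\bs_1>z\quad\text{on }\mathbb R.
\end{equation}

If $s_1^+=0$, then $\bc$ is constant and we may take $z\equiv s_2^->0$. This
contradicts \eqref{eq:order} at $+\infty$. Hence $s_1^+>0$, and $P\in\inter D$ by
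Lemma~\ref{lem:T}(c). Now take $z=\bs_2$ to get $s_1^+\geq s_2^+$. Equality is
excluded by \eqref{eq:rest}, since $\lambda_1\neq\lambda_2$ and $f(u_1^+)>0$. Thus
$s_1^+>s_2^+$, and as $\ell\downarrow0$,
\[
\frac{d}{d\ell}W\bigl(P+\ell(1,-2)\bigr)\longrightarrow
\frac{2-s_2^+}{f(u_2^+)}-\frac{2-s_1^+}{f(u_1^+)}\in(0,+\infty],
\]
the limit being infinite if $s_2^+=0$. This contradicts Lemma~\ref{lem:two}. So
$T_1\leq T_2$, and by symmetry $T_1=T_2$.

\medskip
\underline{Step 3: $u_1=u_2$.} By \eqref{eq:inverse} and Step~2,
$\varphi_1=\varphi_2$. We saw in the proof of Lemma~\ref{lem:T} that
$\psi_i(x,t)=\Psi_i(x,\varphi_i(x,t))$, so $\psi_1=\psi_2$ by Step~1.
Differentiating in $x$ at a point regular for both solutions, we get $s_1=s_2=:s$
and $c_1s+a(c_1)=c_2s+a(c_2)$. The function $c\mapsto cs+a(c)$ is strictly
increasing, even when $s=0$. Hence $c_1=c_2$.
\end{proof}

\section{Discussions}
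\label{sec:discussions}
Theorem~\ref{thm:main} contains the theorem of \cite{MR}, since it has fewer
hypotheses and a wider class of solutions. Conditions (F3) and (F4) had already
been reduced in \cite{PR} to the convexity of $f$ for small $s$. That convexity,
the concavity (A3) and the bound (W2) are still assumed there, and the removal of
(W2) is one of the questions raised in \cite[Sect.~7]{MR}.

These hypotheses disappear for two reasons.
\begin{itemize}
\item We never ask which shocks are admissible. Equations \eqref{eq:profile}
describe smooth points, jumps of $s$ alone and jumps of $c$ in the same way, and
only their monotone dependence on $\lambda$ and $\mu$ is used.
\item The potential $T$ is locally bounded whether or not its derivative $1/f$ is.
So we need no positive lower bound for $s$, and no estimates along characteristics
near shocks and nodes.
\end{itemize}

Like the theorem of \cite{MR}, the result says nothing about existence, and it does
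not cover solutions with a locally infinite family of shocks.

\begin{thebibliography}{99}

\bibitem{AKR}
Andreianov, B., Karlsen, K.H. and Risebro, N.H., 2011. A theory of
$L^1$-dissipative solvers for scalar conservation laws with discontinuous flux.
Archive for Rational Mechanics and Analysis, 201, pp.~27--86.

\bibitem{BGS}
Bressan, A., Guerra, G. and Shen, W., 2019. Vanishing viscosity solutions for
conservation laws with regulated flux. Journal of Differential Equations, 266,
pp.~312--351.

\bibitem{CL}
Crandall, M.G. and Lions, P.-L., 1983. Viscosity solutions of Hamilton--Jacobi
equations. Transactions of the American Mathematical Society, 277(1), pp.~1--42.

\bibitem{JnW}
Johansen, T. and Winther, R., 1988. The solution of the Riemann problem for a
hyperbolic system of conservation laws modeling polymer flooding. SIAM Journal on
Mathematical Analysis, 19(3), pp.~541--566.

\bibitem{Kruzhkov}
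Kru\v{z}kov, S.N., 1970. First order quasilinear equations in several independent
variables. Mathematics of the USSR-Sbornik, 10(2), pp.~217--243.

\bibitem{MR}
Matveenko, S. and Rastegaev, N., 2024. Kru\v{z}kov-type uniqueness theorem for the
chemical flood conservation law system with local vanishing viscosity
admissibility. arXiv:2406.05116.

\bibitem{PR}
Petrova, Y. and Rastegaev, N., 2025. Kru\v{z}kov-type uniqueness theorem for a
non-monotone flow function case with application to Riemann problem solutions.
arXiv:2512.07639.

\bibitem{PiBeSh06}
Pires, A.P., Bedrikovetsky, P.G. and Shapiro, A.A., 2006. A splitting technique for
analytical modelling of two-phase multicomponent flow in porous media. Journal of
Petroleum Science and Engineering, 51(1--2), pp.~54--67.

\bibitem{Saks}
Saks, S., 1937. Theory of the Integral, 2nd ed. Monografie Matematyczne, Warsaw.

\bibitem{Shen}
Shen, W., 2017. On the uniqueness of vanishing viscosity solutions for Riemann
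problems for polymer flooding. Nonlinear Differential Equations and Applications,
24(4), article 37.

\bibitem{Vazquez}
V\'azquez, J.L., 2007. The Porous Medium Equation: Mathematical Theory. Oxford
University Press.

\bibitem{Wa87}
Wagner, D.H., 1987. Equivalence of the Euler and Lagrangian equations of gas
dynamics for weak solutions. Journal of Differential Equations, 68(1),
pp.~118--136.

\end{thebibliography}

\end{document}
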